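\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1:}}

\begin{document}

\title[A short proof of rigidity under spherical symmetrisation]
{A short proof of rigidity for the perimeter inequality
under spherical symmetrisation}
\author{Claude}
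\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Cagnetti, Perugini and St\"oger that
characterises rigidity of the perimeter inequality under spherical symmetrisation.
Sufficiency comes from the equality case of one Cauchy--Schwarz inequality,
with no use of circular symmetrisation.
Necessity comes from turning the slices along a compact null set of radii,
which treats jumps and Cantor parts together and needs no approximation.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the sets whose perimeter is left unchanged by spherical
symmetrisation. One speaks of \emph{rigidity} when all such sets are rotated copies
of their symmetral.

For Steiner symmetrisation, sufficient conditions for rigidity were found by
Chleb\'{\i}k, Cianchi and Fusco \cite{CCF} and, in higher codimension, by
Barchiesi, Cagnetti and Fusco \cite{BCF}. Characterisations in codimension one
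are due to Cagnetti, Colombo, De Philippis and Maggi \cite{CCDM}.
For spherical symmetrisation, sufficient conditions appear in \cite{MHH}
for smooth sets and, with a sketch of proof, in \cite{MP}.
The complete answer was obtained by Cagnetti, Perugini and St\"oger \cite{CPS},
and Domazakis \cite{Dom} adapted their method to Schwarz symmetrisation.
Later, Perugini \cite{Per} gave a short proof of the perimeter inequality under
circular and Steiner symmetrisation, and described its equality cases.
Our aim is a simpler proof of the main theorem of \cite{CPS}.

\subsection{Spherical symmetrisation}
Let $n\ge2$, let $\omega_n$ be the volume of the unit ball of $\R^n$, and let
$\sigma$ and $\dist$ be the surface measure and the geodesic distance on $\Sp$.
The \emph{cap} with centre $p\in\Sp$ and radius $\beta\in[0,\pi]$ is
$\bB_\beta(p):=\{\omega\in\Sp:\dist(\omega,p)<\beta\}$. Its measure is
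\[
\F(\beta):=L\int_0^\beta(\sin t)^{n-2}\,dt,\qquad L:=(n-1)\omega_{n-1}.
\]
Thus $\F:[0,\pi]\to[0,n\omega_n]$ is an $L$-Lipschitz homeomorphism, with smooth
inverse in $(0,n\omega_n)$.
We rescale the \emph{slices} of a set $E\subset\R^n$ to the unit sphere, writing
\[
E_r:=\{\omega\in\Sp:r\omega\in E\},\qquad r>0 .
\]
Let $v:(0,\infty)\to[0,\infty)$ be measurable, with
\begin{equation}\label{bound}
v(r)\le n\omega_nr^{n-1}\qquad\text{for a.e. }r>0,
\end{equation}
and set $\xi_v(r):=r^{1-n}v(r)$ and $\alpha_v:=\F^{-1}(\xi_v)$.
A measurable set $E$ is \emph{spherically $v$-distributed} if
$\sigma(E_r)=\xi_v(r)$ for a.e.\ $r$. Its \emph{spherical symmetral} is
\[
F_v:=\{r\omega: r>0,\ \omega\in\bB_{\alpha_v(r)}(e_1)\}.
\]

\subsection{Rigidity of the perimeter inequality}
The perimeter inequality says that $P(F_v)\le P(E)$ for all such $E$.
Its extremals form the class
\[
\mathcal N(v):=\{E\subset\R^n: E\text{ is spherically $v$-distributed and }P(E)=P(F_v)\},
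\]
and rigidity is the statement
\begin{equation}\tag{$\mathcal R$}\label{rig}
\mathcal N(v)=\{E\subset\R^n:\Ha^n(E\,\Delta\,RF_v)=0\text{ for some }R\in O(n)\}.
\end{equation}
The inclusion $\supset$ is always true. The approximate lower and upper limits
of $\alpha_v$ are
\begin{align*}
\alpha_v^\wedge(r)&:=\sup\{t:\{\alpha_v<t\}\text{ has density $0$ at }r\},\\
\alpha_v^\vee(r)&:=\inf\{t:\{\alpha_v>t\}\text{ has density $0$ at }r\}.
\end{align*}

\begin{theorem}[{\cite[Theorem~1.2]{CPS}}]\label{main}
Let $v:(0,\infty)\to[0,\infty)$ be measurable and satisfy \eqref{bound}, and assume
that $F_v$ has finite perimeter and finite volume. The following are equivalent:
\begin{itemize}
\item[(i)] \eqref{rig} holds;
\item[(ii)] the set $\I:=\{0<\alpha_v^\wedge\le\alpha_v^\vee<\pi\}$ is an interval
(possibly unbounded or empty), and $\alpha_v\in W^{1,1}_\loc(\mathring\I)$.
\end{itemize}
\end{theorem}

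In \cite{CPS}, the main difficulty in (ii) $\Longrightarrow$ (i) is to show that the
normal of an extremal is almost nowhere radial at radii in $\I$
\cite[Lemma~1.3]{CPS}. To this end the authors develop a parallel theory for
circular symmetrisation, and apply $n-1$ such symmetrisations in succession.
Here we test the normal of $E$ against a unit vector built from $\alpha_v'$.
Equality in the Cauchy--Schwarz inequality then determines its radial component
$\Ha^{n-1}$-almost everywhere on that part of the boundary, and not only on almost
every slice, so the difficulty does not arise.
The closest earlier argument is that of Perugini \cite{Per}, who compares the normals
of a set and of its symmetral when the slices are one-dimensional, after a study of
the reduced boundary of the symmetral. We need no such study.
The last step, which differentiates the barycentre of the slices, is taken from
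\cite[Section~7]{CPS}, and has its origin in \cite{CCF,BCF}.

For (i) $\Longrightarrow$ (ii), the proof in \cite[Section~8]{CPS} uses a formula for
$P(F_v)$, density estimates at disconnecting points and at jumps, and an approximation
by step functions for the Cantor part. We keep the idea of moving the centres of the
caps along the singular part of $D\alpha_v$ (see also \cite{CCDM}), but we move them
only on a \emph{compact} null set $K$ of radii. Away from $K$ the new set is locally a
rotation of $F_v$. Over $K$, its perimeter is controlled by the $L^1$ distance between
slices (Lemma~\ref{upper}), and it suffices to observe that nested caps are exactly as
far apart as concentric ones.

We use no result of \cite{CPS} or \cite{Per}, and we do not use the perimeter
inequality itself. The classical facts on which we rely are listed in
Section~\ref{gmt}. Section~\ref{prelim} contains three lemmas on slices, and
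Sections~\ref{suff} and~\ref{nec} prove the two implications.

\section{Basic notions of Geometric Measure Theory}\label{gmt}

\subsection{Sets of finite perimeter}
We refer to \cite{AFP,Maggi}. For $E\subset\R^n$ measurable and $\Omega$ open,
$P(E;\Omega)$ is the supremum of $\int_E\diver X\,dx$ over all
$X\in C^1_c(\Omega;\R^n)$ with $|X|\le1$, and $P(E):=P(E;\R^n)$.
Where it is locally finite, $P(E;\cdot)$ extends to the Radon measure
$\Ha^{n-1}\mres\partial^*E$. Here $\partial^*E\subset\partial E$ is the reduced
boundary, and its outer unit normal $\nu$ satisfies the Gauss--Green formula
\begin{equation}\label{GG}
\int_E\diver X\,dx=\int_{\partial^*E}X\cdot\nu\,d\Ha^{n-1}.
\end{equation}
The origin carries no perimeter, because $n\ge2$. For $x\ne0$ and $B\subset(0,\infty)$ we set
\[
\hat x:=x/|x|,\qquad \nu_\perp:=\nu\cdot\hat x\in\R,\qquad
\nu_\parallel:=\nu-\nu_\perp\hat x,\qquad A_B:=\{x:|x|\in B\}.
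\]
If $P(E)<\infty$, the coarea formula \cite[Theorem~2.93 and Remark~2.94]{AFP} for
$x\mapsto|x|$ reads
\begin{equation}\label{coarea}
\int_{\partial^*E}g\,|\nu_\parallel|\,d\Ha^{n-1}
=\int_0^\infty r^{n-2}\int_{\Sp}g(r\omega)\,d\tau_r(\omega)\,dr,
\qquad \tau_r:=\Ha^{n-2}\mres(\partial^*E)_r,
\end{equation}
for every Borel function $g$ such that $g|\nu_\parallel|$ is integrable on $\partial^*E$.
Finally, if $X(r\omega)=f(r,\omega)\,\omega+Y(r,\omega)$ with $Y\cdot\omega=0$, and
$\diver_S$ is the divergence on $\Sp$, then
\begin{equation}\label{polar}
\int_E\diver X\,dx=\int_0^\infty\!\!\int_{E_r}
\bigl(\partial_r(r^{n-1}f)+r^{n-2}\diver_SY\bigr)\,d\sigma\,dr
\end{equation}
whenever $X\in C^1_c(\R^n\setminus\{0\};\R^n)$.

\subsection{Sets of finite perimeter on $\Sp$}
A measurable set $G\subset\Sp$ has finite perimeter if there are a finite measure
$\tau$ and a unit tangent field $\eta$ such that
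$\int_G\diver_SY\,d\sigma=\int Y\cdot\eta\,d\tau$ for all $C^1$ tangent fields $Y$.
The \emph{perimeter measure} $\tau$ is unique, and $P_S(G):=\tau(\Sp)$.
For $\beta\in\{0,\pi\}$, the perimeter measure of $\bB_\beta(p)$ is zero.
For $0<\beta<\pi$, it is $\Ha^{n-2}$ restricted to
$\bS_\beta(p):=\{\dist(\cdot,p)=\beta\}$, and has mass $\F'(\beta)$.
In this case, by symmetry and by integration in $\beta$,
\begin{equation}\label{moments}
\int_{\bS_\beta(p)}\omega\,d\Ha^{n-2}=\F'(\beta)\cos\beta\;p,
\qquad
\int_{\bB_\beta(p)}\omega\,d\sigma=\omega_{n-1}(\sin\beta)^{n-1}p .
\end{equation}
We will use the isoperimetric theorem on the sphere \cite{Schmidt}
(see \cite{BDF} for sets of finite perimeter; the case $n=2$ is elementary).

\begin{theorem}\label{iso}
If $G\subset\Sp$ has finite perimeter and $\sigma(G)=\F(\beta)$ with $0<\beta<\pi$,
then $P_S(G)\ge\F'(\beta)$. Equality holds only if $G$ is $\sigma$-equivalent to a cap.
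\end{theorem}

\section{Setting of the problem and preliminary results}\label{prelim}

From now on $v$ is as in Theorem~\ref{main}, and we write $F,\xi,\alpha$ for
$F_v,\xi_v,\alpha_v$. The first two lemmas are well known (compare
\cite[Sections~3, 4 and~7]{CPS}; the second is a form of Vol'pert's theorem \cite{Vol}).
They follow by testing \eqref{GG} with radial and with tangential fields.

\begin{lemma}\label{radial}
Let $P(E)<\infty$, let $\varphi\in C^1(\Sp)$, and set
$b_\varphi(r):=\int_{E_r}\varphi\,d\sigma$. Then $b_\varphi\in BV_\loc(0,\infty)$ and,
for every bounded Borel function $h$,
\begin{equation}\label{radialeq}
\int_0^\infty h(r)\,r^{n-1}\,dDb_\varphi(r)
=-\int_{\partial^*E}h(|x|)\,\varphi(\hat x)\,\nu_\perp\,d\Ha^{n-1}.
\end{equation}
In particular, if $E$ is spherically $v$-distributed, then for every Borel set
$B\subset(0,\infty)$
\begin{equation}\label{lower}
\int_Br^{n-1}\,d|D\xi|\le P(E;A_B).
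\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in C^1_c(0,\infty)$. With $f=r^{1-n}\psi(r)\varphi(\omega)$ and $Y=0$,
formulas \eqref{GG} and \eqref{polar} give
\[
\int_0^\infty\psi'\,b_\varphi\,dr
=\int_{\partial^*E}|x|^{1-n}\psi(|x|)\,\varphi(\hat x)\,\nu_\perp\,d\Ha^{n-1}.
\]
So $r^{n-1}Db_\varphi$ is the image under $x\mapsto|x|$ of the finite measure
$-\varphi(\hat x)\nu_\perp\Ha^{n-1}\mres\partial^*E$, which is \eqref{radialeq}.
The choice $\varphi=1$ gives \eqref{lower}.
\end{proof}

\begin{lemma}\label{tangential}
Let $P(E)<\infty$. For a.e.\ $r$, the slice $E_r$ has finite perimeter on $\Sp$, and
its perimeter measure is the measure $\tau_r$ in \eqref{coarea}.
\end{lemma}

\begin{proof}
Take $g=1$ and $g=\chi_{\{\nu_\parallel=0\}}$ in \eqref{coarea}. We find that, for a.e.\ $r$,
the measure $\tau_r$ is finite and
$\eta_r(\omega):=\nu_\parallel(r\omega)/|\nu_\parallel(r\omega)|$ is defined $\tau_r$-a.e.
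Let $Y$ be a $C^1$ tangent field on $\Sp$ and let $\psi\in C_c^1(0,\infty)$.
Applying \eqref{polar}, \eqref{GG} and \eqref{coarea} to $X(r\omega)=\psi(r)Y(\omega)$,
\[
\int_0^\infty\psi\,r^{n-2}\int_{E_r}\diver_SY\,d\sigma\,dr
=\int_0^\infty\psi\,r^{n-2}\int_{\Sp}Y\cdot\eta_r\,d\tau_r\,dr .
\]
Hence the inner integrals agree for a.e.\ $r$. Letting $Y$ run through a countable
$C^1$-dense family, we can choose the exceptional set independently of $Y$.
\end{proof}

Lemma~\ref{radial}, applied to $F$, shows that $\xi\in BV_\loc(0,\infty)$.
Changing $v$ on a null set, which does not affect Theorem~\ref{main}, we take $\xi$
left continuous, so that $\xi(t)-\xi(s)=D\xi([s,t))$ for all $s<t$
\cite[Theorem~3.28]{AFP}. Then $\alpha=\F^{-1}(\xi)$ is left continuous and has right
limits, and $\alpha^\wedge(r)$, $\alpha^\vee(r)$ are the smaller and the larger of its
one-sided limits at $r$. Thus
\[
\I=\{r>0:\text{both one-sided limits of $\alpha$ at $r$ lie in }(0,\pi)\}.
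\]
It follows that $\I$ is open, and that $\alpha$ is locally bounded away from $0$ and $\pi$
in $\I$. In particular $\alpha\in BV_\loc(\I)$.
Since $\alpha$ has at most countably many discontinuities, $\alpha\in\{0,\pi\}$
a.e.\ outside $\I$. Therefore the function
\[
q(r):=P_S\bigl(\bB_{\alpha(r)}(e_1)\bigr)\in[0,L]
\]
equals $\F'(\alpha)$ in $\I$ and vanishes a.e.\ outside $\I$.

The next lemma is a converse to \eqref{lower} for sets whose slices are caps.

\begin{lemma}\label{upper}
Let $\mu$ be a Radon measure on an open interval $J\subset(0,\infty)$. Let $E$ be a
Borel set such that $E_r$ is a cap of radius $\alpha(r)$ for every $r\in J$, and
\[
\sigma(E_s\Delta E_t)\le\mu([s,t])\qquad\text{for all $s<t$ in $J$.}
\]
Then $E$ has locally finite perimeter in $A_J$, and for every Borel set $B\subset J$
\begin{equation}\label{uppereq}
P(E;A_B)\le\int_Br^{n-1}\,d\mu+\int_Br^{n-2}q\,dr .
\end{equation}
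\end{lemma}

\begin{proof}
The right-hand side is a Radon measure on $J$, so by outer regularity we may assume that
$B$ is open. Let $X=f\omega+Y\in C^1_c(A_B;\R^n)$ with $|X|\le1$.
Since $\int_{E_r}\diver_SY\,d\sigma\le q(r)$, the second term in \eqref{polar} is at most
$\int_Br^{n-2}q\,dr$. Setting $g:=r^{n-1}f$ and taking difference quotients, the first
term is
\[
\int_0^\infty\!\!\int_{E_r}\partial_rg\,d\sigma\,dr
=\lim_{\varepsilon\to0^+}\frac1\varepsilon\int_0^\infty\!\!\int_{\Sp}
g(r,\cdot)\,\bigl(\chi_{E_r}-\chi_{E_{r+\varepsilon}}\bigr)\,d\sigma\,dr .
\]
For $\varepsilon$ small, $[r,r+\varepsilon]\subset B$ whenever $g(r,\cdot)\not\equiv0$.
As $|g|\le r^{n-1}$, the inner integral on the right is then at most
$\int_{B\cap[r,r+\varepsilon]}t^{n-1}\,d\mu(t)$ for every $r$.
By Fubini's theorem, the limit is at most $\int_Bt^{n-1}\,d\mu(t)$.
Taking the supremum over $X$ gives \eqref{uppereq}.
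\end{proof}

\begin{corollary}\label{thin}
Let $B\subset(0,\infty)$ be a Borel set with $\Ha^1(B\cap\I)=0$, and let $E$ be a
spherically $v$-distributed set of finite perimeter. Then
\[
P(F;A_B)=\int_Br^{n-1}\,d|D\xi|\le P(E;A_B).
\]
\end{corollary}

\begin{proof}
We have $\sigma(F_s\Delta F_t)=|\xi(t)-\xi(s)|$, so Lemma~\ref{upper} applies to $F$ with
$J=(0,\infty)$ and $\mu=|D\xi|$. Moreover $q=0$ a.e.\ in $B$.
It remains to apply \eqref{lower} to $F$ and to $E$.
\end{proof}

\section{Proof of Theorem~\ref{main}: (ii) $\Longrightarrow$ (i)}\label{suff}

\begin{proof}[Proof of Theorem~\ref{main}: \textnormal{(ii) $\Longrightarrow$ (i)}]
Assume (ii), and let $E\in\mathcal N(v)$. For a.e.\ $r\notin\I$, the slices $E_r$ and $F_r$
are both null or both of full measure. It is therefore enough to find $p\in\Sp$ such that
$E_r$ is equivalent to $\bB_{\alpha(r)}(p)$ for a.e.\ $r\in\I$; then $E$ is equivalent to
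$RF$ for any $R\in O(n)$ with $Re_1=p$. We may suppose $\I\neq\emptyset$.

In $\I$, the functions $\alpha$ and $\xi$ are locally absolutely continuous, and
$\xi'=q\alpha'$ a.e. We fix a Borel representative of $\alpha'$ that is finite at
\emph{every} point of $\I$, and set
\[
w(r):=\sqrt{1+r^2\alpha'(r)^2}.
\]

\step{1} We show that
\begin{equation}\label{step1}
P(E;A_\I)\le P(F;A_\I)\le\int_\I r^{n-2}q\,w\,dr .
\end{equation}
The first inequality follows from $P(E)=P(F)<\infty$ and Corollary~\ref{thin} with
$B=(0,\infty)\setminus\I$. For the second, consider the plane curve
$r\mapsto r(\cos\alpha(r),\sin\alpha(r))$, $r\in\I$. It is locally absolutely continuous
with speed $w$; let $(\gamma_1,\gamma_2)$ be its parametrisation by arc length.
Since $\alpha$ is continuous in $\I$, the set $\partial F\cap A_\I$ lies in the image of
the locally Lipschitz map $(t,z)\mapsto(\gamma_1(t),\gamma_2(t)z)$, $z\in\mathbb S^{n-2}$,
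whose Jacobian is $\gamma_2^{n-2}$. As $\Ha^{n-2}(\mathbb S^{n-2})=L$, the area formula gives
\[
P(F;A_\I)\le\Ha^{n-1}(\partial F\cap A_\I)\le L\int_\I(r\sin\alpha)^{n-2}w\,dr
=\int_\I r^{n-2}q\,w\,dr .
\]

\step{2} We show that, for a.e.\ $r\in\I$, the slice $E_r$ is equivalent to a cap
$\bB_{\alpha(r)}(p(r))$, and that
\begin{equation}\label{normal}
\nu_\perp=-|x|\,\alpha'(|x|)\,|\nu_\parallel|\qquad
\Ha^{n-1}\text{-a.e.\ on }\partial^*E\cap A_\I .
\end{equation}
Both $(\nu_\perp,|\nu_\parallel|)$ and $(-r\alpha',1)/w$ are unit vectors of $\R^2$.
Hence, with $r=|x|$,
\begin{align*}
P(E;A_\I)
&\ge\int_{\partial^*E\cap A_\I}\frac{-r\alpha'\,\nu_\perp+|\nu_\parallel|}{w}\,d\Ha^{n-1}\\
&=\int_\I r^{n-2}\,\frac{r^2(\alpha')^2q+P_S(E_r)}{w}\,dr
\;\ge\;\int_\I r^{n-2}q\,w\,dr .
\end{align*}
The equality uses \eqref{radialeq} with $\varphi=1$ and $h=\chi_\I\,r\alpha'/w$ for the
first summand, and \eqref{coarea} with Lemma~\ref{tangential} for the second.
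The last inequality is Theorem~\ref{iso}. By \eqref{step1}, all these quantities are
finite and equal. Equality in the first inequality means that the two unit vectors
coincide $\Ha^{n-1}$-a.e.\ on $\partial^*E\cap A_\I$, which gives \eqref{normal}.
Equality in the last one gives $P_S(E_r)=q(r)$ for a.e.\ $r\in\I$, so these slices are
caps by Theorem~\ref{iso}.

\step{3} We show that $p(r)$ is a.e.\ constant. Set
\[
b(r):=\int_{E_r}\omega\,d\sigma,\qquad \rho(r):=\omega_{n-1}(\sin\alpha(r))^{n-1}.
\]
In $\I$, the function $\rho$ is positive and locally absolutely continuous, with
$\rho'=\alpha'\F'(\alpha)\cos\alpha$, and $b=\rho p$ a.e.\ by \eqref{moments}.
Let $B\Subset\I$ be a Borel set. Applying Lemma~\ref{radial} to the components of $b$,
and then \eqref{normal} and \eqref{coarea}, we get
\[
Db(B)=-\int_{\partial^*E\cap A_B}|x|^{1-n}\,\hat x\,\nu_\perp\,d\Ha^{n-1}
=\int_B\alpha'(r)\int_{\Sp}\omega\,d\tau_r\,dr=\int_B\rho'\,p\,dr .
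\]
In the last equality we used \eqref{moments} and the fact that, by Lemma~\ref{tangential},
$\tau_r$ is the perimeter measure of $\bB_{\alpha(r)}(p(r))$.
Thus $b\in W^{1,1}_\loc(\I;\R^n)$ and $b'=(\rho'/\rho)\,b$.
So $p=b/\rho$ belongs to $W^{1,1}_\loc(\I;\R^n)$ and has zero derivative.
Since $\I$ is an interval, $p$ is a.e.\ constant.
\end{proof}

\section{Proof of Theorem~\ref{main}: (i) $\Longrightarrow$ (ii)}\label{nec}

Given a Borel function $\theta:(0,\infty)\to[-1,1]$, we turn the slices of $F$ by setting
\[
p_\theta(r):=\cos\theta(r)\,e_1+\sin\theta(r)\,e_2,\qquad
E^\theta:=\{r\omega:r>0,\ \omega\in\bB_{\alpha(r)}(p_\theta(r))\}.
\]
This is a spherically $v$-distributed Borel set. All our counterexamples come from the
following criterion.

\begin{proposition}\label{criterion}
Let $J\Subset(0,\infty)$ be an open interval, and let $K\subset J$ be compact with
$\Ha^1(K)=0$. Suppose that $\theta$ is locally constant in $(0,\infty)\setminus K$, and
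that there is a finite measure $\lambda$ on $J$ with $\lambda(K)=0$ and
\begin{equation}\label{hyp}
\sigma(E^\theta_s\Delta E^\theta_t)\le|D\xi|([s,t])+\lambda([s,t])
\qquad\text{for all $s<t$ in $J$.}
\end{equation}
Then $E^\theta\in\mathcal N(v)$. If moreover $\theta$ is not a.e.\ constant in $\I$, then
\eqref{rig} fails.
\end{proposition}

\begin{proof}
In a ball around the origin, and in $A_U$ for each of the countably many components $U$ of
the open set $(0,\infty)\setminus K$, the set $E^\theta$ coincides with a rotation of $F$.
By Lemma~\ref{upper}, it also has locally finite perimeter in $A_J$.
Hence $E^\theta$ has locally finite perimeter in $\R^n$, and
\[
P(E^\theta;\R^n\setminus A_K)=P(F;\R^n\setminus A_K).
\]
By Lemma~\ref{upper} with $\mu=|D\xi|+\lambda$, and by Corollary~\ref{thin},
\[
P(E^\theta;A_K)\le\int_Kr^{n-1}\,d|D\xi|=P(F;A_K).
\]
So $P(E^\theta)<\infty$, and Corollary~\ref{thin} gives the opposite inequality.
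Thus $E^\theta\in\mathcal N(v)$.

By \eqref{moments}, a cap with radius in $(0,\pi)$ determines its centre. If $E^\theta$
is equivalent to $RF$, then $p_\theta(r)=Re_1$ for a.e.\ $r\in\I$, and so $\theta$ is
a.e.\ constant in $\I$.
\end{proof}

To check \eqref{hyp} we need an estimate for two caps that are almost nested.

\begin{lemma}\label{caps}
Let $\beta,\beta'\in[0,\pi]$ and $\delta\ge0$. If
$\dist(p,p')\le|\beta-\beta'|+\delta$, then
\[
\sigma\bigl(\bB_\beta(p)\,\Delta\,\bB_{\beta'}(p')\bigr)\le|\F(\beta)-\F(\beta')|+2L\delta .
\]
\end{lemma}

\begin{proof}
On a shortest geodesic from $p$ to $p'$, choose $z$ with $\dist(p,z)\le|\beta-\beta'|$ and
$\dist(z,p')\le\delta$. By the triangle inequality, one of the caps $\bB_\beta(p)$ and
$\bB_{\beta'}(z)$ contains the other, so their symmetric difference has measure
$|\F(\beta)-\F(\beta')|$. Also, $\bB_{\beta'}(z)\Delta\bB_{\beta'}(p')$ lies in the band
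$\{|\dist(\cdot,z)-\beta'|\le\delta\}$, whose measure is at most $2L\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: \textnormal{(i) $\Longrightarrow$ (ii)}]
We apply Proposition~\ref{criterion} once for each of the two conditions in (ii).

\step{1} We show that \eqref{rig} fails if $\I$ is not an interval.
Let $\bar r\notin\I$ lie between two points of $\I$. Take $K:=\{\bar r\}$, any open interval
$J\Subset(0,\infty)$ containing $\bar r$, and
\[
\theta:=\chi_{(\bar r,\infty)},\qquad \lambda:=0 .
\]
As $\I$ is open, $\theta$ is not a.e.\ constant in $\I$.
Inequality \eqref{hyp} is clear when the two slices are concentric, so let $s\le\bar r<t$.
Since $\bar r\notin\I$, one of the one-sided limits of $\xi$ at $\bar r$ equals $\sigma(Z)$,
where $Z=\emptyset$ or $Z=\Sp$. Therefore
\[
\sigma(E^\theta_s\Delta E^\theta_t)
\le\sigma(E^\theta_s\Delta Z)+\sigma(Z\Delta E^\theta_t)
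=|\xi(s)-\sigma(Z)|+|\sigma(Z)-\xi(t)|\le|D\xi|([s,t]).
\]

\step{2} We show that \eqref{rig} fails if $\alpha\notin W^{1,1}_\loc(\I)$.
In this case $D\alpha$ is not absolutely continuous in $\I$. By inner regularity, there are
an open interval $J\Subset\I$ and a compact set $K\subset J$ with $\Ha^1(K)=0$ and
$|D\alpha|(K)>0$. Take
\[
\theta(r):=\frac{D\alpha(K\cap(0,r))}{1+|D\alpha|(K)},\qquad
\lambda:=2L\,|D\alpha|\mres(J\setminus K).
\]
Then $|\theta|\le1$, and $\theta$ is locally constant outside $K$. It is not a.e.\ constant
in $J$, because $D\theta$ is a nonzero multiple of $D\alpha\mres K$.
For $s<t$ in $J$ we have $\alpha(t)-\alpha(s)=D\alpha([s,t))$, and so
\[
\dist(p_\theta(s),p_\theta(t))\le\bigl|D\alpha(K\cap[s,t))\bigr|
\le|\alpha(t)-\alpha(s)|+|D\alpha|([s,t]\setminus K).
\]
Lemma~\ref{caps} gives
$\sigma(E^\theta_s\Delta E^\theta_t)\le|\xi(t)-\xi(s)|+\lambda([s,t])$,
and \eqref{hyp} follows.
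\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{BCF}
M.~Barchiesi, F.~Cagnetti and N.~Fusco,
Stability of the Steiner symmetrization of convex sets,
\emph{J. Eur. Math. Soc.} \textbf{15} (2013), 1245--1278.

\bibitem{BDF}
V.~B\"ogelein, F.~Duzaar and N.~Fusco,
A quantitative isoperimetric inequality on the sphere,
\emph{Adv. Calc. Var.} \textbf{10} (2017), 223--265.

\bibitem{CCDM}
F.~Cagnetti, M.~Colombo, G.~De Philippis and F.~Maggi,
Rigidity of equality cases in Steiner's perimeter inequality,
\emph{Anal. PDE} \textbf{7} (2014), 1535--1593.

\bibitem{CPS}
F.~Cagnetti, M.~Perugini and D.~St\"oger,
Rigidity for perimeter inequality under spherical symmetrisation,
\emph{Calc. Var. Partial Differential Equations} \textbf{59} (2020), article 139;
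arXiv:1908.04865.

\bibitem{CCF}
M.~Chleb\'{\i}k, A.~Cianchi and N.~Fusco,
The perimeter inequality under Steiner symmetrization: cases of equality,
\emph{Ann. of Math.} \textbf{162} (2005), 525--555.

\bibitem{Dom}
G.~Domazakis,
Rigidity for the perimeter inequality under Schwarz symmetrization,
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, doi:10.1017/prm.2024.59;
arXiv:2306.02166.

\bibitem{Maggi}
F.~Maggi,
\emph{Sets of Finite Perimeter and Geometric Variational Problems},
Cambridge University Press, 2012.

\bibitem{MHH}
F.~Morgan, S.~Howe and N.~Harman,
Steiner and Schwarz symmetrization in warped products and fiber bundles with density,
\emph{Rev. Mat. Iberoam.} \textbf{27} (2011), 909--918.

\bibitem{MP}
F.~Morgan and A.~Pratelli,
Existence of isoperimetric regions in $\R^n$ with density,
\emph{Ann. Global Anal. Geom.} \textbf{43} (2013), 331--365.

\bibitem{Per}
M.~Perugini,
Perimeter inequality under circular and Steiner symmetrisation:
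geometric characterisation of extremals, arXiv:2311.17818.

\bibitem{Schmidt}
E.~Schmidt,
Beweis der isoperimetrischen Eigenschaft der Kugel im hyperbolischen und
sph\"arischen Raum jeder Dimensionenzahl,
\emph{Math. Z.} \textbf{49} (1943), 1--109.

\bibitem{Vol}
A.~I.~Vol'pert,
Spaces $BV$ and quasilinear equations,
\emph{Mat. Sb.} \textbf{73} (1967), 255--302.

\end{thebibliography}

\end{document}
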